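\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ci}{\mathcal{C}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dv}{\mathrm{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{On the height of torsion anomalous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be an irreducible subvariety of an abelian variety $A$, defined over a number field $k$. We show that every maximal $V$-torsion anomalous variety, of any dimension and any relative codimension, has height at most $c\,(h(V)+d(k))+C$. Here $d(k)$ is the logarithmic root discriminant, $c$ depends only on $A$ and $\deg V$, and $C$ depends also on $[k:\Q]$. The linear growth in $h(V)$ is optimal and the discriminant cannot be omitted. The same bound holds when torsion points are replaced by the division group of $A(k)$, regardless of its rank and of its generators. The proof relies on two recent preprints of OpenAI, on the abelian Zilber--Pink Conjecture and on Vojta's inequality. The constants are not effective.
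\end{abstract}
\maketitle

\section{Introduction}

Unless another field is named, varieties are defined over $\Qb$ and identified with their sets of algebraic points. Subvarieties are closed. We fix an abelian variety $A$, a projective embedding of $A$ given by a symmetric line bundle, and a number field $k_0$ over which $A$, the embedding and all endomorphisms of $A$ are defined.

A \emph{coset} is a translate of an abelian subvariety, and a \emph{torsion coset} is a translate by a torsion point. An irreducible $V\subseteq A$ is \emph{transverse} if it lies in no proper coset, and \emph{weak-transverse} if it lies in no proper torsion coset. We write $\langle Y\rangle$ for the smallest torsion coset containing an irreducible variety $Y$.

We use the terminology of Checcoli, Veneziano and Viada \cite{CVV}, which goes back to Bombieri, Masser and Zannier \cite{BMZ}. A \emph{$V$-torsion anomalous} variety is a component $Y$ of the intersection of $V$ with a torsion coset $T$ such that
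\[\codim Y<\codim V+\codim T.\]
It is \emph{maximal} if it lies in no larger such variety. Its \emph{relative codimension} is $\delta(Y)=\dim\langle Y\rangle-\dim Y$.

The Torsion Anomalous Conjecture (TAC) predicts that the maximal $V$-torsion anomalous varieties are finite in number. For curves it was proved by Viada \cite{Via} in powers of elliptic curves and by Habegger and Pila \cite{HP} in general. A proof for all subvarieties of abelian varieties has now appeared in a preprint of OpenAI \cite{O1}. It gives no bound for the heights of the anomalous varieties.

\medskip

For applications one needs to know how these heights grow with $V$. The main theorem of \cite{CVV} answers this question for points of relative codimension one in $E^N$, where $E$ is an elliptic curve. In the non CM case it gives
\begin{equation}\label{cvv}
\hat h(P)\le C_1h(V)(\deg V)^{N-1}+C_2(\deg V)^N+C_3
\end{equation}
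with explicit constants. Earlier bounds in relative codimension one, for $E$ with CM, are in \cite{TAI}. Habegger's theorem \cite{Hab} allows any relative codimension, but applies only on an open subset of $V$ which may be empty. An effective form of the Zilber--Pink Conjecture is announced in \cite{O3}. We have not had access to that manuscript and do not use it.

The purpose of this article is to obtain a bound linear in $h(V)$
\begin{itemize}
\item for all maximal torsion anomalous varieties, in every abelian variety;
\item with a coefficient which, as in \eqref{cvv}, does not depend on the field of definition of $V$.
\end{itemize}

We work in a setting that also covers the Mordell--Lang problem. A subgroup $\Gamma\subseteq A$ is \emph{saturated} if it is stable under $\End(A)$ and contains every point having a positive multiple in $\Gamma$. Examples are $A_\tors$ and, for a number field $k\supseteq k_0$, the group $A(k)_\dv$ of points having a positive multiple in $A(k)$. For an irreducible $Y\subseteq A$ put
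\[\delta_\Gamma(Y)=\min\{\dim G-\dim Y : Y\subseteq G+\gamma,\ G\text{ an abelian subvariety},\ \gamma\in\Gamma\}.\]
We call $Y\subseteq V$ \emph{$\Gamma$-optimal} if $\delta_\Gamma(Y)<\delta_\Gamma(Y')$ for every irreducible $Y'$ with $Y\subsetneq Y'\subseteq V$. When $\Gamma=A_\tors$ we omit $\Gamma$, as in \cite{HP}. A maximal $V$-torsion anomalous variety $Y$ is optimal. Indeed $\delta(Y)<\codim V$, so if $\delta(Y')\le\delta(Y)$, a component of $V\cap\langle Y'\rangle$ containing $Y'$ is torsion anomalous.

Let $h(V)$ be the height of the Chow form of $V$, let $k(Y)$ be the field of definition of $Y$ over $k$, and put $d(k)=\log|\mathrm{disc}\,k|/[k:\Q]$.

\begin{thm}\label{main}
For every $\Delta\ge1$ there is a constant $c=c(A,\Delta)$, and for every $D\ge1$ a constant $C=C(A,\Delta,D)$, with the following property. Let $k\supseteq k_0$ be a number field of degree at most $D$, let $V\subseteq A$ be an irreducible variety of degree at most $\Delta$ defined over $k$, and let $\Gamma\subseteq A(k)_\dv$ be saturated. Then every $\Gamma$-optimal subvariety $Y$ of $V$ satisfies $\deg Y\le c$, $[k(Y):k]\le c$ and
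\begin{equation}\label{bound}
h(Y)\le c\,\bigl(h(V)+d(k)\bigr)+C.
\end{equation}
In particular this holds for every maximal $V$-torsion anomalous variety.
\end{thm}

If the coefficient is allowed to depend on $D$, the discriminant can be removed in the torsion case. In the setting of \eqref{cvv} we can then also bound the torsion cosets that produce the anomalous intersections.

\begin{cor}\label{cor}
Let $V$ be as in Theorem \ref{main} and let $Y$ be a maximal $V$-torsion anomalous variety of relative codimension $r$. Then
\[h(Y)\le C'\,(h(V)+1),\]
where $C'=C'(A,\Delta,D)$. If $A=E^N$ and $E$ is non CM, then moreover
\[\deg\langle Y\rangle\le C'\,(h(V)+1)^r.\]
\end{cor}

Examples in Section \ref{examples} show that neither exponent can be lowered, and that \eqref{bound} is false without the term $d(k)$.

Taking $\Gamma=A(k)_\dv$, we obtain height bounds for the Mordell--Lang problem and for the generalisation of it studied by R\'emond \cite{Rem}. They involve neither the rank of $A(k)$ nor the heights of its generators.

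\begin{thm}\label{ML}
Let $V$, $k$, $c$, $C$ be as in Theorem \ref{main}, and let $P\in V$.
\begin{enumerate}
\item[(i)] If $P\in A(k)_\dv$, then $P$ lies on a coset $Y\subseteq V$ satisfying the bounds of Theorem \ref{main}.
\item[(ii)] If $V$ is transverse and $P\in G+A(k)_\dv$ for an abelian subvariety $G$ with $\codim G>\dim V$, then $P$ lies on an irreducible $Y\subsetneq V$ satisfying these bounds. Thus, if $V$ is a curve, $h(P)\le c\,(h(V)+d(k))+C$.
\end{enumerate}
\end{thm}

These results have two limitations. First, unlike those in \eqref{cvv}, the constants are not effective. Second, the proofs use two theorems that so far exist as preprints: the TAC \cite{O1} and Vojta's inequality for points of bounded degree \cite{O2}. They are stated in Section \ref{inputs}, and everything else we quote is classical. An input of the strength of the second seems unavoidable. Indeed, for a fixed curve Theorem \ref{ML}(i) is a weak form of Vojta's inequality, which implies a weak form of the $abc$ conjecture by \cite{MB}.

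\medskip

Let us describe the strategy. It is known that Vojta's inequality gives height bounds linear in the parameter of a family; see Ih \cite{Ih} for families of curves. Two obstacles prevent a direct application here.

The first is that the discriminant of $k(Y)$ could a priori be as large as the height we want to bound. We use the geometry of numbers to find endomorphisms that are very small on the subgroup defining $Y$. They show that the image of $Y$ in a suitable fixed quotient of $A$ is a point defined over a field of negligible discriminant. The idea of approximating the subgroup by one of controlled degree comes from \cite{Hab} and \cite{CVV}.

The second is that Vojta's inequality has an exceptional set which depends on $D$, so that the usual induction on the dimension makes $c$ depend on $D$. We use the inequality only to bound heights of derivatives, with a coefficient that is the same on every subvariety. Functions of negligible height then form a differential field, and a theorem of Kolchin \cite{Kol} applies, as in Buium's work over function fields \cite{Bui}. Vojta's inequality is used to control logarithmic derivatives, for a different purpose, by L.~Zhang and W.~Zhang \cite{ZZ}.

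\medskip

Section \ref{prelim} collects the preliminaries. In Section \ref{secmain} we deduce Theorem \ref{main} from three propositions. Section \ref{secML} proves Theorem \ref{ML}, and Section \ref{examples} contains the proof of Corollary \ref{cor} and the examples. Section \ref{deriv} treats derivatives, and the three propositions are proved in Section \ref{conclusion}.

\section{Heights, discriminants and algebraic subgroups}\label{prelim}

\subsection{Heights and discriminants}
We write $h$ for the absolute logarithmic Weil height of a number, a tuple or a projective point, and $\hat h$ for the N\'eron--Tate height, so that $\hat h-h$ is bounded on $A$. We refer to \cite{BG} for their standard properties.

The height $h(V)$ is the Weil height of the vector of coefficients of the Chow form of $V$. It differs by $O(\deg V)$ from the normalised height used in \cite{CVV}, and $h(\{P\})=h(P)$. Let $\mu(V)$ be the essential minimum of $\hat h$ on $V$. By Zhang's inequality \cite{Zha}, the ratio of $h(V)+1$ and $\mu(V)+1$ is bounded above and below in terms of $A$ and $\deg V$.

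For number fields $K,K'$ we have $d(K)\le d(KK')\le d(K)+d(K')$. If an algebraic number $u$ has degree $e$ over $K$, then by \cite[Theorem 2]{Sil}
\begin{equation}\label{silverman}
d(K(u))\le d(K)+(2e-2)h(u)+\log e.
\end{equation}

\subsection{The TAC and Vojta's inequality}\label{inputs}

\begin{thm}[{\cite[Theorem 1.1]{O1}}]\label{ZP}
Let $X$ be an irreducible subvariety of an abelian variety. There is a proper closed subset of $X$ containing every irreducible $U\subseteq X$ with $\delta(U)<\delta(X)$.
\end{thm}

The statement in \cite{O1} concerns the components of $X\cap T$ of dimension greater than $\dim X+\dim T-\dim\langle X\rangle$, where $T\subseteq\langle X\rangle$ is a torsion coset. It says that they all lie in finitely many proper subvarieties of $X$. Taking $T=\langle U\rangle$ gives the form above.

The next result is the case of empty boundary of \cite[Theorem A]{O2}, in the form recorded in \cite[Theorem $\mathrm V_0$]{ZZ}.

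\begin{thm}\label{vojta}
Let $X$ be a smooth, projective, geometrically integral variety over a number field $K$, with canonical divisor $K_X$, and let $M$ be an ample divisor on $X$. For every $D\ge1$ and $\varepsilon>0$ there is a proper closed subset of $X$ outside which all points with $[K(x):K]\le D$ satisfy
\[h_{K_X}(x)\le d(K(x))+\varepsilon h_M(x)+O(1).\]
\end{thm}

\subsection{Algebraic subgroups}\label{subgroups}
The abelian subvarieties of $A$ are images of endomorphisms. Hence there are at most countably many, and they are defined over $k_0$. No new ones appear over extensions of $\Qb$. By a \emph{quotient} of $A$ we mean $A'=A/B$ with $B$ an abelian subvariety. Each quotient is defined over $k_0$ together with its endomorphisms, and we fix for it a projective embedding over $k_0$ given by a symmetric line bundle $L$.

The algebra $\End(A')\otimes\R$ acts faithfully on $\Lie A'(\mathbb C)$. The latter carries the Hermitian form of $L$, for which the adjoint is the Rosati involution $\dagger$. Let $\|\cdot\|$ be the operator norm. For an abelian subvariety $G$, the orthogonal projector $e_G$ onto $\Lie G$ belongs to $\End(A')\otimes\Q$. For $f\in\End(A')$ we have
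\begin{equation}\label{norm}
\hat h(f(x))\le\|fe_G\|^2\,\hat h(x)\qquad\text{for }x\in G+A'_\tors,
\end{equation}
because $\lambda L-f^*L$ is ample and symmetric on $G$ for every rational $\lambda>\|fe_G\|^2$.

\begin{lem}\label{CW}
For every quotient $A'$ there is a function $\Phi_{A'}\colon\mathbb N\to\R$ with the following property. Let $K\supseteq k_0$ be a number field, and let $Q\in A'$ be such that $\sigma Q-Q$ is torsion for all $\sigma\in\mathrm{Gal}(\Qb/K)$. Then
\[d(K(Q))\le d(K)+\Phi_{A'}([K(Q):\Q]).\]
\end{lem}
\begin{proof}
Put $D=[K(Q):\Q]$. The torsion points $\sigma Q-Q$ have degree at most $D^2$. By Northcott's theorem they are killed by a positive integer $m=m(A',D)$, so $mQ\in A'(K)$. Therefore $K(Q)/K$ is unramified outside the places dividing $m$ and those of bad reduction. At these places the different is bounded in terms of the residue characteristic and $D$.
\end{proof}

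\begin{lem}\label{reduction}
Let $\Gamma\subseteq A(k)_\dv$ be saturated and let $Y$ be $\Gamma$-optimal in $V$. There is $\gamma_0\in A(k)$ such that $Y\times\{\gamma_0\}$ is optimal in $V\times\{\gamma_0\}\subseteq A^2$.
\end{lem}
\begin{proof}
Let $G+\gamma\supseteq Y$ realise $\delta_\Gamma(Y)$. Choose $n\ge1$ with $\gamma_0=n\gamma\in A(k)$, and put $\rho=\dim\langle\gamma_0\rangle$. The set of $(x,z)$ with $nx-z\in G$ and $z\in\langle\gamma_0\rangle$ is a finite union of torsion cosets of dimension $\dim G+\rho$. Hence
\[\delta(Y\times\{\gamma_0\})\le\delta_\Gamma(Y)+\rho.\]

Now let $Y'\subseteq A$ be irreducible. Write $\langle Y'\times\{\gamma_0\}\rangle=T+\zeta$, with $T$ an abelian subvariety and $\zeta$ torsion, and let $G'\times\{0\}$ be the identity component of $T\cap(A\times\{0\})$. The second projection of $T$ has dimension at least $\rho$, so $\dim G'\le\dim T-\rho$. By Poincar\'e reducibility there are $l\ge1$ and $f\in\End(A)$ with $lx-f(z)\in G'$ for all $(x,z)\in T$. After multiplying $l$ and $f$ by the order of $\zeta$, this holds on $T+\zeta$. Thus $Y'\subseteq G'+\gamma'$ for some $\gamma'$ with $l\gamma'=f(\gamma_0)$. As $\gamma'\in\Gamma$, we get
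\[\delta(Y'\times\{\gamma_0\})\ge\delta_\Gamma(Y')+\rho.\]
The two inequalities prove the lemma.
\end{proof}

\subsection{Sequences of varieties}
Fix a non-principal ultrafilter on $\mathbb N$. The words \emph{almost all}, limits, and the symbols $O$ and $o$ applied to sequences refer to this ultrafilter, except in Section \ref{derivheights}. Let $\Omega$ be the corresponding ultrapower of $\Qb$. It is an algebraically closed field, and an element $u\in\Omega$ is represented by a sequence $(u_i)$.

A sequence of irreducible varieties $Z_i\subseteq A$ of bounded degree defines, through its Chow forms, an irreducible subvariety $Z$ of $A_\Omega$. Every irreducible subvariety of $A_\Omega$ arises in this way. By \L o\'s's theorem, dimensions, degrees and inclusions are the same for $Z$ as for almost all $Z_i$. The variety $Z$ is defined over a given subfield of $\Omega$ if and only if the ratios of its Chow coefficients lie in that subfield.

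The \emph{direction} of $Z$ is the smallest abelian subvariety having a translate that contains $Z$. It is the sum of $\dim A$ copies of $Z-Z$, so it is also the direction of almost all $Z_i$.

\section{The main result}\label{secmain}

The proof of Theorem \ref{main} rests on three propositions, which are proved in Section \ref{conclusion}. The first is the uniform version of Theorem \ref{ZP}. That such uniformity is automatic is a known principle (see \cite{Zil} and \cite{Sca}); we include a proof of the form we need.

\begin{propo}\label{degree}
Let $V\subseteq A$ be irreducible of degree at most $\Delta$. The sum of the degrees of the optimal subvarieties of $V$ is at most a constant $c_1(A,\Delta)$.
\end{propo}

The second bounds heights in a family, with a coefficient that does not depend on the degree of the field.

\begin{propo}\label{family}
Let $A'$ be a quotient of $A$ and let $\W\subseteq A'\times\mathbb A^n$ be closed, with fibres $\W_t\subseteq A'$. There are a constant $c_2$, a finite set $\mathcal B$ of non-zero abelian subvarieties of $A'$ and a function $\Psi_\W\colon\mathbb N\to\R$ with the following property. If $(Q,t)\in\W$ has coordinates in a number field $K$, then either $Q+B\subseteq\W_t$ for some $B\in\mathcal B$, or
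\[h(Q)\le c_2\bigl(h(t)+d(K)\bigr)+\Psi_\W([K:\Q]).\]
\end{propo}

The third extracts a fixed subgroup from a sequence of subgroups.

\begin{propo}\label{geom}
Let $(G_i)$ be a sequence of abelian subvarieties of a quotient $A'$. There are an abelian subvariety $G_*\subseteq A'$ and finitely many sequences $(f_{1,i}),\dots,(f_{s,i})$ in $\End(A')$ such that
\begin{enumerate}
\item[(i)] $\|f_{l,i}\,e_{G_i}\|\to0$ for $l=1,\dots,s$;
\item[(ii)] for almost all $i$, the identity component of $G_i\cap\bigcap_l\ker f_{l,i}$ is $G_*$.
\end{enumerate}
\end{propo}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\gamma_0$ be given by Lemma \ref{reduction}. All conjugates of $Y\times\{\gamma_0\}$ over $k$ are optimal in $V\times\{\gamma_0\}$. So Proposition \ref{degree}, applied to $A^2$ with the Segre embedding, gives
\begin{equation}\label{degY}
[k(Y):k]\deg Y\le c_1(A^2,\Delta).
\end{equation}
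It remains to prove \eqref{bound}. Suppose that no constant $c$ works.

\medskip
\emph{Step 1: the field of negligible numbers.}
There are countably many functions $\Phi_{A'}$ and $\Psi_\W$. Enumerate them as $\Theta_1,\Theta_2,\dots$. For each $i$ there is a $D_i$ such that \eqref{bound} with $c=i$ and $D=D_i$ fails for every $C$. We can therefore choose $k_i,V_i,\Gamma_i,Y_i$ as in the theorem, with $[k_i:\Q]\le D_i$ and
\[H_i:=h(Y_i)\ \ge\ i\Bigl(h(V_i)+d(k_i)+1+\max_{l\le i,\ m\le iD_i}|\Theta_l(m)|\Bigr).\]
In particular, for fixed $l$ and number fields $K_i\supseteq k_i$,
\begin{equation}\label{theta}
[K_i:k_i]=O(1)\quad\Longrightarrow\quad\Theta_l([K_i:\Q])=o(H_i).
\end{equation}
Define
\[\kk=\{u\in\Omega : [k_i(u_i):k_i]=O(1)\text{ and }h(u_i)=o(H_i)\}.\]
By the usual estimates for heights of sums, products and roots of polynomials, $\kk$ is an algebraically closed field containing $\Qb$. Repeated use of \eqref{silverman} gives
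\begin{equation}\label{smalldisc}
d(k_i(u_i))=o(H_i)\quad\text{for every finite tuple $u$ of elements of }\kk.
\end{equation}
By \eqref{degY} the sequences $(Y_i)$ and $(V_i)$ define irreducible varieties $Y\subseteq V\subseteq A_\Omega$. The variety $V$ is defined over $\kk$. The variety $Y$ is not, because $h(Y_i)=H_i$.

Let $B$ be the direction of $Y$, let $\pi\colon A\to A'=A/B$ be the projection, and let $y$ be the point $\pi(Y)$. By \eqref{degY}, the degree $[k_i(y_i):k_i]$ equals a fixed integer $e$ for almost all $i$. The elements of $\Omega$ of height $O(H_i)$ form a field over which $Y$, and hence $y$, is defined. So $\hat h(y_i)=O(H_i)$.

A coset realising $\delta_{\Gamma_i}(Y_i)$ is stable under $B$ for almost all $i$. Write it as $\pi^{-1}(G_i)+\gamma_i$, with $G_i$ an abelian subvariety of $A'$ and $\gamma_i\in\Gamma_i$. Then
\begin{equation}\label{defect}
y_i\in G_i+\pi(\gamma_i),\qquad\delta_{\Gamma_i}(Y_i)=\dim B+\dim G_i-\dim Y.
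\end{equation}

\medskip
\emph{Step 2: the conjugates of $y_i$.}
Apply Proposition \ref{geom} to $(G_i)$. Let $v_i\in A'(k_i)$ be the sum of the $e$ conjugates of $y_i$ over $k_i$, and put $z_i=ey_i-v_i$.

The conjugates of $\gamma_i$ over $k_i$ differ by torsion points, and $G_i$ is defined over $k_i$. By \eqref{defect}, the difference of two conjugates of $y_i$ lies in $G_i+A'_\tors$. Hence so does $z_i$. Since $\hat h(z_i)=O(H_i)$, inequality \eqref{norm} shows that
\[w_i=(f_{1,i}(z_i),\dots,f_{s,i}(z_i))\]
has height $o(H_i)$. It is defined over $k_i(y_i)$, so $w$ has coordinates in $\kk$.

Let $\sigma$ be an automorphism of $\Qb$ fixing $k_i(w_i)$. The point $e(\sigma y_i-y_i)=\sigma z_i-z_i$ lies in $G_i+A'_\tors$ and is killed by every $f_{l,i}$. By Proposition \ref{geom}(ii), for almost all $i$,
\begin{equation}\label{conj}
\sigma y_i-y_i\in G_*+A'_\tors\qquad\text{for all }\sigma\in\mathrm{Gal}(\Qb/k_i(w_i)).
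\end{equation}

\medskip
\emph{Step 3: the locus of $y$ is a coset modulo $G_*$.}
Let $W\subseteq A'_\Omega$ be the smallest subvariety defined over $\kk$ that contains $y$. Let $B'\supseteq G_*$ be the identity component of the stabiliser of $W+G_*$. We claim that
\begin{equation}\label{coset}
W+G_*=y+B'.
\end{equation}
Let $Q$ and $W''$ be the images of $y$ and $W$ in $A''=A'/B'$. Then $W''$ has finite stabiliser, and it is the smallest subvariety over $\kk$ containing $Q$. Choose equations for $W''$, with vector of coefficients $t\in\kk^n$. Replacing the coefficients by indeterminates gives a closed set $\W\subseteq A''\times\mathbb A^n$, defined over $\Qb$, with $\W_t=W''$.

Put $K_i=k_i(w_i,t_i,Q_i)$, so that $[K_i:k_i]=O(1)$. By \eqref{conj}, Lemma \ref{CW} applies to $Q_i$ over $k_i(w_i,t_i)$. Together with \eqref{theta} and \eqref{smalldisc}, it gives
\[d(K_i)=o(H_i).\]

Now apply Proposition \ref{family} to the points $(Q_i,t_i)$. Suppose that the first alternative holds for almost all $i$. As $\mathcal B$ is finite, $Q+B''\subseteq W''$ for some $B''\in\mathcal B$. The set of $x$ with $x+B''\subseteq W''$ is closed, is defined over $\kk$ and contains $Q$, so it equals $W''$. This is impossible, since the stabiliser of $W''$ is finite.

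So the second alternative holds for almost all $i$, and by \eqref{theta} it gives $h(Q_i)=o(H_i)$. Thus $Q$ is defined over $\kk$ and $W''=\{Q\}$. This proves \eqref{coset}.

\medskip
\emph{Step 4: the contradiction.}
Let $Y'$ be the smallest subvariety of $A_\Omega$ defined over $\kk$ that contains $Y$. It is irreducible and $\pi(Y')=W$. By Step 1 we have $Y\subsetneq Y'\subseteq V$.

The point $y$ lies in no proper closed subset of $W$ defined over $\kk$, so the fibre of $Y'\to W$ over $y$ has dimension $\dim Y'-\dim W$. This fibre contains $Y$. Using \eqref{coset}, we get
\[\dim Y'\ge\dim Y+\dim W\ge\dim Y+\dim B'-\dim G_*.\]
By \eqref{defect} and \eqref{coset}, for almost all $i$ the variety $Y'_i$ lies in $\pi^{-1}(G_i+B')+\gamma_i$. Since $G_*\subseteq G_i\cap B'$, it follows that
\begin{align*}
\delta_{\Gamma_i}(Y'_i)&\le\dim B+\dim G_i+\dim B'-\dim G_*-\dim Y'\\
&\le\dim B+\dim G_i-\dim Y=\delta_{\Gamma_i}(Y_i).
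\end{align*}
But $Y_i\subsetneq Y'_i\subseteq V_i$ for almost all $i$, and $Y_i$ is $\Gamma_i$-optimal. This is a contradiction.
\end{proof}

\section{An application to the Mordell--Lang problem}\label{secML}

\begin{proof}[Proof of Theorem \ref{ML}]
Let $\Gamma=A(k)_\dv$. Among the irreducible varieties $Y$ with $P\in Y\subseteq V$ and $\delta_\Gamma(Y)\le\delta_\Gamma(P)$, choose one of largest dimension. It is $\Gamma$-optimal, so it satisfies the bounds of Theorem \ref{main}.

In case (i) we have $\delta_\Gamma(P)=0$. Hence $\delta_\Gamma(Y)=0$ and $Y$ is a coset. In case (ii), transversality gives
\[\delta_\Gamma(Y)\le\dim G<\codim V=\delta_\Gamma(V),\]
so $Y\ne V$. If $V$ is a curve, this forces $Y=\{P\}$.
\end{proof}

\section{Minimal torsion cosets and two families of curves}\label{examples}

\begin{proof}[Proof of Corollary \ref{cor}]
The implied constants in this proof depend on $A$, $\Delta$ and $D$. We may replace $k$ by the field generated over $k_0$ by the ratios of the Chow coefficients of $V$. Then $d(k)\ll h(V)+1$ by \eqref{silverman}, and the first bound follows from \eqref{bound}.

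Now let $A=E^N$ with $E$ non CM. The direction $B$ of $Y$ has bounded degree, because $Y$ does, so it belongs to a finite set. For each $B$ in this set fix a homomorphism $\pi\colon E^N\to E^n$ which is surjective with kernel $B$. We give $E^n$ the product polarisation.

The point $y=\pi(Y)$ has bounded degree over $\Q$, and $\hat h(y)\ll\mu(Y)\ll h(V)+1$. We have $\langle Y\rangle=\pi^{-1}\langle y\rangle$, so that $\deg\langle Y\rangle\ll\deg\langle y\rangle$ and $\rho=\dim\langle y\rangle\le r$. We may assume $\rho\ge1$.

The direction of $\langle y\rangle$ corresponds to a primitive lattice $\Lambda\subseteq\Z^n$ of rank $\rho$, and $\deg\langle y\rangle\asymp(\det\Lambda)^2$. By Minkowski's theorem there is a non-zero linear form $f\colon\Lambda\to\Z$ of norm $\ll(\det\Lambda)^{-1/\rho}$. Extend it to $\Z^n$ and view it as a homomorphism $E^n\to E$. It is not constant on $\langle y\rangle$, so $f(y)$ is not torsion. Northcott's theorem and \eqref{norm} give
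\[1\ll\hat h(f(y))\ll(\det\Lambda)^{-2/\rho}\,\hat h(y).\]
Hence $\deg\langle Y\rangle\ll\hat h(y)^\rho\ll(h(V)+1)^r$.
\end{proof}

In the following examples $E$ is a non CM elliptic curve.

\subsection{The exponents are optimal}
Let $r\ge1$ and $N\ge\max(2r,r+2)$. Fix independent points $g_1,\dots,g_r\in E$ and a transverse curve $\Ci\subseteq E^N$ through the origin. Put
\[P_m=(g_1,\dots,g_r,mg_1,\dots,mg_r,0,\dots,0),\qquad V_m=\Ci+P_m.\]
The curves $V_m$ are transverse, have the same degree, and are defined over a fixed number field. By Zhang's inequality $h(V_m)\ll m^2$.

The coset $\langle P_m\rangle$ has dimension $r<N-1$, so $P_m$ is a maximal $V_m$-torsion anomalous point of relative codimension $r$. The associated lattice has determinant $(1+m^2)^{r/2}$. Therefore $h(P_m)\gg m^2$ and $\deg\langle P_m\rangle\gg m^{2r}$ for large $m$, and both exponents in Corollary \ref{cor} are attained.

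\subsection{The discriminant is needed}
Fix a transverse curve $\Ci\subseteq E^2$ and a sequence of points $x\in\Ci$ of bounded degree whose heights tend to infinity. By \cite[Theorem 1.3]{CVV}, the two coordinates of $x$ are independent once $\hat h(x)$ is large.

Fix $m\ge1$, choose $\gamma$ with $m\gamma=x$, and put $V=\Ci\times\{\gamma\}\subseteq E^4$. This curve is weak-transverse, and $P=(x,\gamma)$ lies in a subgroup of dimension $2$. So $P$ is a maximal $V$-torsion anomalous point.

The degree of $V$ is fixed, and $V$ is defined over a field of degree $O(m^4)$. Moreover $h(V)\ll\hat h(x)/m^2+1$, with a constant independent of $m$. Letting $\hat h(x)$ grow, we see that a bound $h(P)\le c\,h(V)+C(D)$ would force $c\gg m^2$ for every $m$. Thus $d(k)$ cannot be removed from \eqref{bound}.

\section{Estimates for heights of derivatives}\label{deriv}

In this section $A'$ is a quotient of $A$, of dimension $g$, and $\omega_1,\dots,\omega_g$ is a basis of its invariant differential forms.

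\subsection{The height of a derivative}\label{derivheights}
Let $X\subseteq A'\times\mathbb A^n$ be irreducible of dimension $e\ge1$, with function field $F$, and let $\tau_1,\dots,\tau_n\in F$ be the coordinates of $\mathbb A^n$. Let $x_i=(Q_i,t_i)$ be a \emph{generic} sequence in $X$, meaning that every proper closed subset contains only finitely many of its terms. Assume that $x_i$ has coordinates in a number field $K_i$ of bounded degree, that $h(Q_i)\to\infty$, and that for some $\eta>0$
\begin{equation}\label{eta}
h(t_i)+d(K_i)\le\eta\,h(Q_i)\quad\text{for all }i.
\end{equation}
For $u\in F$ define
\[\ell(u)=\limsup_{i\to\infty}\frac{h(u(x_i))}{h(Q_i)}.\]
This number is finite, and it is zero for $u\in\Qb$. Both $\ell(u+v)$ and $\ell(uv)$ are at most $\ell(u)+\ell(v)$, and $\ell(1/u)=\ell(u)$ for $u\neq0$. If $u^m+a_1u^{m-1}+\dots+a_m=0$ with $a_l\in F$, then $\ell(u)\le\sum_l\ell(a_l)$.

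The forms $\omega_b$ and $d\tau_b$ span the space of differentials of $F/\Qb$. Choose a basis $\theta_1,\dots,\theta_e$ among them, and let $\partial_1,\dots,\partial_e$ be the dual basis of derivations. The elements killed by all the $\partial_a$ are exactly those of $\Qb$.

The point of the next lemma is that its constants depend neither on $X$ nor on the degrees of the $K_i$.

\begin{lem}\label{derivative}
For all $u\in F$ and all indices $a,b$,
\[\ell(\partial_au)\le2\ell(u)+(2n+1)\eta,\qquad\ell(\omega_b(\partial_a))\le(2n+1)\eta.\]
\end{lem}
\begin{proof}
Let $\tilde X$ be a smooth projective model of $F$ on which the map to $A'$ is a morphism, and on which $\tau_1,\dots,\tau_n,u$ are morphisms to $\mathbb P^1$. Let $K$ be a number field of definition for these data. For large $i$ we may regard $x_i$ as a point of $\tilde X(KK_i)$. If $M$ is ample on $\tilde X$, then $h_M(x_i)=O(h(Q_i))$ by \eqref{eta}. Since $d(KK_i)\le d(K_i)+d(K)$, Theorem \ref{vojta} with $\varepsilon$ arbitrarily small gives
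\[\limsup_{i\to\infty}\frac{h_{K_{\tilde X}}(x_i)}{h(Q_i)}\le\eta.\]

Let $Z$ be the sum of the polar divisors of $\tau_1,\dots,\tau_n$ and $u$. Put $\theta=\theta_1\wedge\dots\wedge\theta_e$, and let $\theta'$ be obtained by replacing $\theta_a$ with $du$, so that $\theta'=(\partial_au)\,\theta$. The $\omega_b$ are regular on $\tilde X$, and the differential of the coordinate on $\mathbb P^1$ has a double pole. Hence $\theta$ and $\theta'$ are global sections of $K_{\tilde X}+2Z$. Outside the zeros of $\theta$, the height of their ratio is at most $h_{K_{\tilde X}+2Z}+O(1)$. Thus for large $i$
\[h\bigl((\partial_au)(x_i)\bigr)\le h_{K_{\tilde X}}(x_i)+2h(u(x_i))+2n\,h(t_i)+O(1).\]
Dividing by $h(Q_i)$ gives the first inequality. For the second, omit $u$ and replace $\theta_a$ with $\omega_b$.
\end{proof}

\subsection{Points with given logarithmic derivatives}
The next lemma is part of Kolchin's theory of $G$-primitives \cite[Chapter VI]{Kol}. We give a direct proof.

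\begin{lem}\label{kolchin}
Let $F\supseteq\Omega$ be a field with finitely many derivations $\partial_a$, whose common kernel is $\Omega$. Let $\ff\supseteq\Omega$ be a subfield which is stable under the $\partial_a$ and algebraically closed in $F$. Let $Q\in A'(F)\setminus A'(\ff)$ satisfy $(Q^*\omega_b)(\partial_a)\in\ff$ for all $a,b$. Then the smallest subvariety $W$ of $A'_\ff$ containing $Q$ is stable under translation by a non-zero abelian subvariety of $A'$.
\end{lem}
\begin{proof}
Let $\partial_a$ act on the structure sheaf of $A'_F=A'_\Omega\times_\Omega F$ through the second factor. Let $\xi_1,\dots,\xi_g$ be the invariant vector fields dual to the $\omega_b$, and put
\[\nabla_a=\partial_a+\sum_b(Q^*\omega_b)(\partial_a)\,\xi_b.\]
By the chain rule, $\partial_a(f(Q))=(\nabla_af)(Q)$ for every function $f$ regular at $Q$. So $\nabla_a$ preserves the ideal of $Q$. By hypothesis $\nabla_a$ also acts on the structure sheaf of $A'_\ff$. It therefore preserves the ideal of $W$, and hence that of $W_F$.

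Transport $\nabla_a$ by the translation that takes $Q$ to $0$. The result is a derivation which restricts to $\partial_a$ on $F$ and preserves the ideal of $0$. Its difference with $\partial_a$ is a global vector field on $A'_F$ vanishing at $0$, so it is zero. Thus the ideal of $W_F-Q$ is stable under every $\partial_a$.

If $R$ is an $\Omega$-vector space, an $F$-subspace of $R\otimes_\Omega F$ stable under all the $\partial_a$ is spanned by its intersection with $R$. Applying this to the affine rings of $A'_\Omega$, we find a subvariety $W_0\subseteq A'_\Omega$ with $W_F=Q+(W_0)_F$.

Let $S$ be the stabiliser of $W_0$. The closed set $\{x : x+W_0\subseteq W\}$ is defined over $\ff$ and equals $Q+S$. If $S$ were finite, $Q$ would be algebraic over $\ff$ and hence defined over $\ff$. So the identity component of $S$ is non-zero. It stabilises $W$, and it is defined over $\Qb$ by Section \ref{subgroups}.
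\end{proof}

\section{Conclusion}\label{conclusion}

We now prove the three propositions of Section \ref{secmain}.

\subsection{A bound for the height}

\begin{proof}[Proof of Proposition \ref{family}]
Let $B_1,B_2,\dots$ be the finite or countable list of non-zero abelian subvarieties of $A'$, and put
\[Z_l=\{(x,t) : x+B_l\subseteq\W_t\}.\]
This set is closed, being an intersection of translates of $\W$.

Suppose that the proposition is false, and fix $j\ge1$. Then no function $\Psi_\W$ works with $c_2=j$ and $\mathcal B=\{B_l : l\le j\}$. So there are points $(Q_i,t_i)\in\W\setminus\bigcup_{l\le j}Z_l$, with coordinates in number fields $K_i$ of a fixed degree, such that
\[h(Q_i)\ge j\bigl(h(t_i)+d(K_i)\bigr)+i.\]
After passing to a subsequence, these points form a generic sequence in an irreducible variety $X_j\subseteq\W$ of positive dimension. In particular
\begin{equation}\label{notin}
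X_j\not\subseteq Z_l\qquad\text{for }l\le j.
\end{equation}
Section \ref{derivheights} applies with $\eta=1/j$. It provides a function $\ell_j$ on the field $F_j=\Qb(X_j)$, and derivations of $F_j$. Adding zero derivations if necessary, we label these $\partial_1,\dots,\partial_{g+n}$.

Now let $j$ vary, and let $F$ be the ultraproduct of the fields $F_j$. It carries derivations $\partial_1,\dots,\partial_{g+n}$, whose common kernel is $\Omega$. The generic points of the $X_j$ define a point $(Q,t)\in\W(F)$. Put
\[\ff=\{(u_j)\in F : \ell_j(u_j)\to0\}.\]
By the properties of $\ell_j$, this is a subfield containing $\Omega$ and algebraically closed in $F$. By \eqref{eta} it contains the coordinates of $t$. By Lemma \ref{derivative} it is stable under the $\partial_a$ and contains all the $(Q^*\omega_b)(\partial_a)$.

On the other hand, the values of $\ell_j$ on the affine coordinates of the map $X_j\to A'$ have sum at least $1$. Hence $Q\notin A'(\ff)$.

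The closed set $\W_t$ is defined over $\ff$ and contains $Q$. By Lemma \ref{kolchin} it contains $Q+B_l$ for some $l$. So $(Q,t)\in Z_l(F)$, which means that $X_j\subseteq Z_l$ for almost all $j$. This contradicts \eqref{notin}.
\end{proof}

\subsection{A bound for the degree}

\begin{proof}[Proof of Proposition \ref{degree}]
Suppose that there is no such bound. Then there are irreducible varieties $V_i$ of degree at most $\Delta$ and an integer $a$ such that the sum of the degrees of the optimal subvarieties of $V_i$ of dimension $a$ tends to infinity. Let $\Sigma_i$ be the union of these subvarieties, and let $\Sigma\subseteq A(\Omega)$ be the set of points $(x_i)$ with $x_i\in\Sigma_i$.

Let $Y^{(1)},\dots,Y^{(q)}$ be the components of the Zariski closure of $\Sigma$. For almost all $i$ we have
\[\Sigma_i\subseteq Y_i^{(1)}\cup\dots\cup Y_i^{(q)}\subseteq V_i.\]
If all components had dimension at most $a$, each of our optimal varieties would be one of the $Y_i^{(l)}$, and the sum of their degrees would be bounded. So some component $Y$ has dimension greater than $a$.

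The set $\Sigma'$ of points of $\Sigma$ lying on no other component is dense in $Y$. If $x\in\Sigma'$, then for almost all $i$ the point $x_i$ lies on an optimal subvariety $U_i$ of $V_i$ with $U_i\subsetneq Y_i$.

Let $B$ be the direction of $Y$ and put $b=\dim B-\dim Y$. Let $y_i$ be the image of $Y_i$ in $A/B$, and put $\rho_i=\dim\langle y_i\rangle$. By optimality,
\[\delta(U_i)\le\delta(Y_i)-1\le\rho_i+b-1.\]
Take $m$ points of $\Sigma'$, with corresponding varieties $U_i^{(1)},\dots,U_i^{(m)}$. Each $\langle U_i^{(l)}\rangle$ maps onto $\langle y_i\rangle$. Their fibre product over $\langle y_i\rangle$ is a finite union of torsion cosets containing $\prod_lU_i^{(l)}$. Hence
\[\delta\Bigl(\prod_lU_i^{(l)}\Bigr)\le\rho_i+\sum_l\bigl(\delta(U_i^{(l)})-\rho_i\bigr)\le\dim A+m(b-1).\]

Let $X\subseteq A^m$ be the smallest variety over $\Qb$ with $Y^m\subseteq X_\Omega$. It is irreducible, its direction contains $B^m$, and it contains $Y_i^m$ for almost all $i$. Let $\nu$ be the transcendence degree of a finitely generated field of definition of $Y$. Then $\dim X\le m\dim Y+\nu$, and so $\delta(X)\ge mb-\nu$.

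Choose $m>\dim A+\nu$. Then $\delta(\prod_lU_i^{(l)})<\delta(X)$, so these products lie in the proper closed subset $X'\subsetneq X$ given by Theorem \ref{ZP}. Therefore $(\Sigma')^m\subseteq X'_\Omega$, and by density $Y^m\subseteq X'_\Omega$. This contradicts the minimality of $X$.
\end{proof}

\subsection{Geometry of numbers}

\begin{proof}[Proof of Proposition \ref{geom}]
Write $R=\End(A')\otimes\R$ and $e_i=e_{G_i}$. Call a sequence $(f_i)$ in $\End(A')$ \emph{short} if $\|f_ie_i\|\to0$. Given finitely many short sequences $(f_{1,i}),\dots,(f_{s,i})$, let $N_i$ be the identity component of $G_i\cap\bigcap_l\ker f_{l,i}$. Its dimension takes one value for almost all $i$, and we choose the sequences so that this value is minimal. Then every short sequence vanishes on $N_i$ for almost all $i$.

We must show that $N_i$ is the same for almost all $i$. We may assume $N_i\ne0$. Put $p_i=e_{N_i}$.

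\medskip
We first claim that if $f_i\in\End(A')$ and $\|f_ip_i\|\to0$, then $f_ip_i=0$ for almost all $i$. The self-adjoint operator
\[q_i=\sum_l(f_{l,i}e_i)^\dagger(f_{l,i}e_i)\]
has kernel $(\Lie G_i)^\perp\oplus\Lie N_i$, which is also the kernel of the orthogonal projector $e_i-p_i$. So $e_i-p_i$ is a real polynomial in $q_i$ without constant term. Hence there are $\alpha_{l,i}\in R$ with
\[f_i(e_i-p_i)=\sum_l\alpha_{l,i}f_{l,i}e_i.\]
As $\End(A')$ is a lattice in $R$, we can choose $a_{l,i}\in\End(A')$ with $\|\alpha_{l,i}-a_{l,i}\|=O(1)$. The endomorphisms $f_i'=f_i-\sum_la_{l,i}f_{l,i}$ satisfy
\[f_i'e_i=f_ip_i+\sum_l(\alpha_{l,i}-a_{l,i})f_{l,i}e_i\longrightarrow0.\]
Thus $(f_i')$ is short, and it vanishes on $N_i$ for almost all $i$. Since $f_i$ and $f_i'$ agree on $N_i$, the claim follows.

\medskip
Apply the claim to endomorphisms $f_i$ for which $f_ip_i$ is a shortest non-zero vector of the lattice $\End(A')p_i$. We find $\kappa>0$ such that, for almost all $i$, every non-zero element of $\End(A')p_i$ has norm at least $\kappa$.

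Let $p\in R$ be the limit of the $p_i$. It is an orthogonal projector, of the same rank as almost all $p_i$. For a fixed $f\in\End(A')$, either $\|fp\|\ge\kappa$, or $fp=0$ and $fp_i=0$ for almost all $i$. In particular the image of the lattice $\End(A')$ under the linear map $f\mapsto fp$ is discrete. So the kernel $R(1-p)$ of this map is spanned over $\R$ by finitely many elements $f\in\End(A')$.

Each of these elements satisfies $fp_i=0$ for almost all $i$, and therefore $(1-p)p_i=0$. The ranks being equal, $p_i=p$ for almost all $i$. Thus $N_i$ is a fixed abelian subvariety $G_*$ for almost all $i$.
\end{proof}

\end{document}
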